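# A short proof that braid varieties are cluster varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galashin, Lam and Sherman-Bennett proved that the coordinate ring of a double braid variety is the cluster algebra of its Deodhar seed. We give a short proof that treats all Dynkin types at once. The group computations all have rank one, and the only theorem on cluster algebras that we use is the Laurent phenomenon.

## 1. Introduction

Let $G$ be a complex, simple, simply connected algebraic group. Let $\beta$ be a double braid word whose Demazure product is the longest element $w_0$. Galashin, Lam and Sherman-Bennett [GLSB] attach to $\beta$ an affine variety $R_\beta$ and a seed $\Sigma_\beta$ in its function field. Both are recalled in Sections 3 and 4. We give a new proof of their main result, [GLSB, Theorem 1.1], in the following form.

**Theorem.** *The exchange matrix of $\Sigma_\beta$ is an integer matrix of full rank, and*
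$$\mathbb C[R_\beta]=\mathcal A(\Sigma_\beta)=\mathcal U(\Sigma_\beta).$$

Here $\mathcal A$ is the cluster algebra and $\mathcal U$ is the upper cluster algebra.

**Earlier proofs.** We know of two proofs that cover all types.

* The proof in [GLSB] is a deletion–contraction induction. It uses $\mathcal A=\mathcal U$ for locally acyclic cluster algebras, and the compatibility of the seeds with braid relations. Outside the simply laced types it needs folding, tables of mutation sequences and a computer check. Type A is also treated, with 3D plabic graphs, in [GLSBS].
* Casals, Gorsky, Gorsky, Le, Shen and Simental [CGGLSS] develop Demazure weaves and Lusztig cycles. They start from the cluster structure on double Bott–Samelson cells [SW], and treat the non-simply-laced types separately. See [C] for an exposition. Their seeds are matched with $\Sigma_\beta$ in [CGGSSS].

Bao and Ye [BY] obtain upper cluster structures in all symmetrizable Kac–Moody types, again starting from [SW].

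**What is new.** The theorem is known; the proof is new. A point of $R_\beta$ is a chain of flags, which extends canonically to an infinite chain. Nested sequences of intervals in this chain define open tori in $R_\beta$. We make two observations.

1. These tori cover $R_\beta$ up to codimension two, because a divisor that missed all of them could be recognized from a single flag (Lemma 3). No cluster structure is needed for this.
2. The tori share a 2-form and a volume form. By the first observation, along every divisor the 2-form is regular and the volume form is nonzero. With a short rank computation, this forces each change of torus to be a mutation (Section 7). The corresponding step in [GLSB] assumes the theorem for one of the two words involved.

Both inclusions in the theorem then follow directly. We use no braid moves on words, weaves, folding, computer checks, local acyclicity or previously known cluster structure. We do not reprove the other results of [GLSB], such as local acyclicity and invariance under braid moves.

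**What is borrowed.** The seed is that of [GLSB], where the definition of the cluster variables is credited to Speyer. The tori go back to Deodhar [D]. Lemma 4 reworks the elementary part of the moves (B1), (B4), (B5) of [GLSB], and its exchange relation is a form of the determinantal identity [FZ1, Theorem 1.17]. The use of rotation to put generators into $\mathcal A$ is from [CGGLSS]. Codimension-two arguments go back to [BFZ]. The roles of the 2-form and the volume form come from [GSV] and [GHK]. Whatever we need from these sources is proved below.

## 2. Conventions

### Cluster algebras

A *seed* consists of algebraically independent generators $x_l$ of a field over $\mathbb C$, a set of *mutable* indices, and a matrix $(b_{lk})$. The other indices are *frozen*. The matrix has a row for each index and a column for each mutable index, and its square mutable part is skew-symmetrizable. We allow rational entries until integrality is proved.

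Put $[b]_+=\max(b,0)$. If column $k$ is integral, put $M_k^\pm=\prod_l x_l^{[\pm b_{lk}]_+}$. The mutation $\mu_k$ replaces $x_k$ by $x_k'=(M_k^++M_k^-)/x_k$, negates row $k$ and column $k$, and replaces every other entry by
$$b'_{le}=b_{le}+[b_{lk}]_+[b_{ke}]_+-[-b_{lk}]_+[-b_{ke}]_+ .\tag{1}$$

For an integer matrix, consider all seeds obtained by iterated mutation. The $\mathbb C$-algebra $\mathcal A$ is generated by their variables and the inverses of the frozen variables. The algebra $\mathcal U$ is the intersection of their Laurent polynomial rings. The Laurent phenomenon [FZ2, Theorem 3.1] states that $\mathcal A\subseteq\mathcal U$.

### The group

We use standard structure theory [Sp]. Fix a Borel subgroup $B=HU$, with maximal torus $H$, Weyl group $W$, simple roots $\alpha_i$ and simple coroots $\alpha_i^\vee$. Define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$. Fix a $W$-invariant form on $\operatorname{Lie}H$ with $(\alpha_i^\vee,\alpha_i^\vee)=2d_i$, where the $d_i$ are positive integers. Since $G$ is simply connected, every coroot is a primitive cocharacter.

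A pinning gives homomorphisms $\phi_i:SL_2\to G$. Put
$$u_i(t)=\phi_i\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad u_{-i}(t)=\phi_i\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad \dot s_i=\phi_i\begin{pmatrix}0&-1\\1&0\end{pmatrix}.$$
Let $\dot w$ be the product of the $\dot s_i$ along a reduced word for $w$. For $t\ne0$,
$$u_i(t)\dot s_i=u_{-i}(1/t)\,\alpha_i^\vee(t)\,u_i(-1/t),\qquad \dot s_iu_i(t)=u_i(-1/t)\,\alpha_i^\vee(1/t)\,u_{-i}(1/t).\tag{2}$$
We also need:
$$\text{if } w\alpha_j=-\alpha_i,\ \text{ then }\ \dot w\,u_{\pm j}(t)\,\dot w^{-1}=u_{\mp i}(-t).\tag{3}$$
To see this, put $v=ws_j$. Conjugation by $\dot v$ sends $u_{\pm j}(t)$ to $u_{\pm i}(c^{\pm1}t)$ for some $c$, so it sends $\dot s_j$ to $\alpha_i^\vee(c)\dot s_i$. Since $\dot v\dot s_j=\dot w=\dot s_i\dot v$, we have $c=1$, and (3) reduces to $SL_2$.

Every $g\in G$ can be written $g=u[g]u'$ with $u,u'\in U$ and a unique $[g]\in N_G(H)$. On each Bruhat cell, the three factors can be chosen regular in $g$. For $n\in\dot wH$, (2) gives
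$$[n\,u_j(t)\dot s_j]=\begin{cases}n\,\alpha_j^\vee(t)&\text{if }w\alpha_j<0\text{ and }t\neq0,\\ n\dot s_j&\text{otherwise,}\end{cases}\tag{4R}$$
$$[\dot s_ju_j(t)\,n]=\begin{cases}\alpha_j^\vee(1/t)\,n&\text{if }w^{-1}\alpha_j<0\text{ and }t\neq0,\\ \dot s_jn&\text{otherwise.}\end{cases}\tag{4L}$$

## 3. Chains of flags

A *flag* is a coset $gU$. The element $n(gU,g'U)=[g^{-1}g']$ is a complete invariant of a pair of flags under $G$. The two flags are *opposite* if it lies in $\dot w_0H$. Write $F\xrightarrow{j}F'$ if $n(F,F')=\dot s_j$. The $j$-successors and the $j$-predecessors of $gU$ are parametrized bijectively by $t\in\mathbb C$, as
$$g\,u_j(t)\dot s_jU\qquad\text{and}\qquad g\,(\dot s_ju_j(t))^{-1}U.\tag{5}$$

Fix a word $j_1\cdots j_m$ with Demazure product $w_0$, and extend it by $j_{a+m}=j_a^*$. For an interval $I=[a,b]$ of nonnegative integers, of *length* $b-a$, let $C_I$ be the variety of chains
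$$F_a\xrightarrow{j_{a+1}}F_{a+1}\longrightarrow\cdots\xrightarrow{j_b}F_b .$$
For $I\subset I'$, the projection $C_{I'}\to C_I$ is an iterated $\mathbb A^1$-bundle. In particular, each $C_I$ is smooth and irreducible.

Let $w_I$ be the Demazure product of $j_{a+1}\cdots j_b$. A chain is *generic at $I$* if $n(F_a,F_b)\in\dot w_IH$. We then write
$$n(F_a,F_b)=n_I=\dot w_Ih_I .$$
Genericity is an open condition, because $n(F_a,F_b)$ always lies in $\overline{Bw_IB}$. Generic chains exist by (4R).

Let $\tilde X\subset C_{[0,m]}$ consist of the chains with opposite ends, and put $X=\tilde X/G$. The group $G$ acts simply transitively on the pairs $(F_0,F_mB)$ with $F_0,F_m$ opposite. So we may identify $X$ with the slice $F_0=U$, $F_m\subset\dot w_0B$, and then $\tilde X\cong G\times X$. By (5),
$$X=\{z\in\mathbb C^m:\ u_{j_1}(z_1)\dot s_{j_1}\cdots u_{j_m}(z_m)\dot s_{j_m}\in\dot w_0B\}.$$
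Thus $X$ is smooth, irreducible and affine, and $z_1,\dots,z_m$ generate $\mathbb C[X]$.

**Lemma 1 (rotation).** *Each point of $\tilde X$ extends uniquely to an infinite chain $F_0\xrightarrow{j_1}F_1\xrightarrow{j_2}\cdots$ in which every $F_a$ is opposite to $F_{a+m}$ and not opposite to $F_{a+m+1}$. For each $a\geq0$, this identifies $\tilde X$ equivariantly with the open set of chains with opposite ends in $C_{[a,a+m]}$. For $0\le a<m$,*
$$z_{a+1}\ne0\iff F_{a+1}\text{ is opposite to }F_{a+m}.\tag{6}$$

*Proof.* Put $i=j_1$ and $j=i^*$, and work in the slice. There $F_m=nU$ with $n\in\dot w_0H$, and $F_1=gU$ with $g=u_i(z_1)\dot s_i$. Formula (4L) gives (6) for $a=0$.

By (4R), the only $j$-successor of $F_m$ not opposite to $F_0$ is $F_{m+1}=n\dot s_jU$. Since $(w_0s_j)^{-1}\alpha_i>0$ and $s_iw_0s_j=w_0$, we have $g^{-1}n\dot s_j\in\dot w_0B$. Hence $g^{-1}(F_1,\dots,F_{m+1})$ lies in the slice for the word $j_2\cdots j_{m+1}$. Its coordinates begin with $z_2,\dots,z_m$.

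Conversely, take a chain with $F_1=U$ and $F_{m+1}=n'U$, where $n'\in\dot w_0H$. By (4L), the only $i$-predecessor of $F_1$ not opposite to $F_{m+1}$ is $F_0=\dot s_i^{-1}U$. It is opposite to $F_m$, by (5) and $s_iw_0\alpha_j>0$. The two constructions are regular and mutually inverse. Now iterate. ∎

In particular, $w_I=w_0$ whenever $I$ has length $m$. For $I$ of length at most $m$, we regard $G$-invariant rational functions on $C_I$ as functions on $X$.

## 4. Tori and seeds

### Steps

A *step* $\sigma=(I\subset I')$ adds one flag, on the right or on the left. Its *letter* $j$ is the label of the new arrow, and its *multiplier* is $d_j$. It is *solid* if $w_{I'}=w_I$, and *hollow* otherwise. So a right step is solid when $w_I\alpha_j<0$, and a left step is solid when $w_I^{-1}\alpha_j<0$.

Consider chains generic at $I$. Choose representatives $g,g'$ of the end flags of $I$ with $g^{-1}g'=n_I$. This can be done regularly, locally on the generic locus in $C_I$. Then (5) gives a fibre coordinate $t$ for the new flag. Formulas (4R) and (4L) show the following.

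* If $\sigma$ is hollow, the chain is generic at $I'$. We have $h_{I'}=s_j(h_I)$ for a right step and $h_{I'}=h_I$ for a left step.
* If $\sigma$ is solid, the chain is generic at $I'$ exactly when $t\neq0$. In that case $h_{I'}=h_I\,\gamma_\sigma(t)$. The coroot $\gamma_\sigma$ is $\alpha_j^\vee$ for a right step and $-w_I^{-1}\alpha_j^\vee$ for a left step.

In the solid case $t=(h_{I'}/h_I)^\lambda$ for a suitable weight $\lambda$, because $\gamma_\sigma$ is primitive. So $t$ is $G$-invariant and independent of the choices. We call it the *parameter* $t_\sigma$.

For solid $\sigma$, let $V_\sigma\subset C_{I'}$ be the closure of the set of chains that are generic at $I$ but not at $I'$. That set is the section $t_\sigma=0$ over the generic locus in $C_I$. So $V_\sigma$ is a prime divisor dominating $C_I$, and $\operatorname{ord}_{V_\sigma}t_\sigma=1$. We use the same name for its preimage in any space of longer chains.

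### Paths

A *path* is a sequence $\pi=(I_0\subset I_1\subset\dots\subset I_m)$ in which $I_c$ has length $c$. Let $T_\pi\subset X$ be the open set where the chain is generic at every $I_c$. Let $\Lambda_\pi\subset\mathbb C(X)^\times$ be the group generated by the parameters of the solid steps of $\pi$. Since $h_{I_0}=1$, it is also the group generated by the $h_{I_c}^\lambda$, for all $c$ and all weights $\lambda$.

**Lemma 2.** *The parameters identify $T_\pi$ with a torus whose character lattice is $\Lambda_\pi$. The chains in $C_{I_m}$ that are not generic at some $I_c$ form the union of the divisors $V_\sigma$ of the solid steps of $\pi$. The matrix $(\operatorname{ord}_{V_\sigma}t_\tau)$ is unitriangular.*

*Proof.* We can build a chain with any prescribed nonzero parameters, one step at a time.

Suppose two chains have the same nonzero parameters. Then they have the same $n_{I_c}$ for every $c$. After acting by $G$, we may assume that their outermost flags agree. Now work inwards. Let $I\subset I'$ be a right step, and choose representatives of the ends of $I'$ with $g^{-1}g'=n_{I'}$. The right end of $I$ is $g'u_j(t)\dot s_j^{-1}U$ for some $t$, so
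$$n_I=[n_{I'}u_j(t)\dot s_j]\,\alpha_j^\vee(-1).$$
Since $w_{I'}\alpha_j<0$, formula (4R) shows that $n_I$ determines $t$. Left steps are handled by (4L). So the chains are equal.

The parameters therefore give a bijective morphism from $T_\pi$ to a torus. It is an isomorphism by Zariski's main theorem.

For the second claim, consider the first interval at which a chain is not generic. For the third, let $\tau$ come before $\sigma=(I\subset I')$. Then $t_\tau$ is a nonzero rational function on $C_I$, which $V_\sigma$ dominates. So $\operatorname{ord}_{V_\sigma}t_\tau=0$. ∎

Those $V_\sigma$ that meet $\tilde X$ give distinct prime divisors in $X$, whose union is $X\setminus T_\pi$. We call these the *boundary divisors* of $\pi$. Each has the multiplier of its step.

### The 2-form and the seeds

For rational maps $f,g$ to $H$, put $(f\mid g)=\frac12(\operatorname{dlog}f\wedge\operatorname{dlog}g)$, where the coefficients in $\operatorname{Lie}H$ are paired by the invariant form. This symbol is alternating and $W$-invariant, and it turns products in either argument into sums. Moreover,
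$$(f\mid\alpha_j^\vee(t))=\tfrac{d_j}{2}\,\operatorname{dlog}f^{\alpha_j}\wedge\operatorname{dlog}t.\tag{7}$$
Define
$$\omega_\pi=\sum\pm\,(h_{I'}\mid h_I),\tag{8}$$
summed over the solid steps $I\subset I'$ of $\pi$, with sign $+$ for right steps and $-$ for left steps.

**Definition.** A *$\pi$-seed* is a basis $(x_l)$ of $\Lambda_\pi$, with mutable indices $k$ in bijection with the boundary divisors $D_k$ of $\pi$, such that
$$\operatorname{ord}_{D_k}x_l=\delta_{kl}\qquad\text{for all mutable }k\text{ and all }l.$$
To define its exchange matrix, write $\omega_\pi=\frac12\sum_{l,k}\omega_{lk}\operatorname{dlog}x_l\wedge\operatorname{dlog}x_k$ with $(\omega_{lk})$ rational and skew-symmetric. Then $b_{lk}=\omega_{lk}/d_k$, where $d_k$ denotes the multiplier of $D_k$.

By Lemma 2, $\Lambda_\pi$ has a unique basis with $\operatorname{ord}_{V_\sigma}x_\tau=\delta_{\sigma\tau}$ for all solid steps $\sigma,\tau$. It is a $\pi$-seed, which we call the *Deodhar seed*.

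### Comparison with the notation of [GLSB]

Let $\beta=i_1\cdots i_m$ be a double braid word, so that each $i_c$ is a Dynkin vertex with a sign. A point of $R_\beta$ is a $G$-orbit of flags $Y_0,\dots,Y_m=X_m,\dots,X_0$ with $Y_0$ opposite to $X_0$, where

* $X_c\xrightarrow{i_c}X_{c-1}$ and $Y_{c-1}=Y_c$ if $i_c>0$;
* $Y_{c-1}\xrightarrow{|i_c|^*}Y_c$ and $X_{c-1}=X_c$ if $i_c<0$.

Deleting repetitions gives a chain $F_0,\dots,F_m$. The pairs $(Y_c,X_c)$ are the ends of the intervals $I_{m-c}$ of a path $\pi$ with $I_m=[0,m]$. Positive letters are right steps and negative letters are left steps. The hypothesis on $\beta$ says that $w_{[0,m]}=w_0$. Thus $R_\beta=X$, the Deodhar torus is $T_\pi$, and the partial compactification used in [GLSB] is $C_{[0,m]}$.

The Deodhar hypersurface of a solid step $\sigma$ is the closure of the following locus: the relative positions are generic before $\sigma$, drop at $\sigma$, and are as large as possible afterwards. This locus is nonempty and open in $V_\sigma$, so the hypersurface is $V_\sigma$. It is mutable exactly when it meets $\tilde X$.

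Put $w=w_{I_{m-c}}$, $v=w^{-1}w_0$, $h_c^+=h_{I_{m-c}}$ and $h_c^-=v^{-1}(h_c^+)$. Let $U_-$ be the opposite unipotent subgroup. For $Z\in U\dot wh_c^+U$ we have $\dot w^{-1}Z\in U_-h_c^+U$ and $\dot w_0^{-1}Z\dot v\in U_-h_c^-U$. The grid minors of [GLSB] are the principal generalized minors of these two elements, so they are the fundamental characters of $h_c^\pm$. Their Laurent monomials therefore form $\Lambda_\pi$.

Finally, the letter $i=i_c$ contributes $\operatorname{sign}(i)\,d_{|i|}\,L_{c-1,i}\wedge L_{c,i}$ to the 2-form of [GLSB]. Here $L_{c,i}=\frac12\operatorname{dlog}(h_c^\pm)^{\alpha_{|i|}}$, and $\pm$ is the sign of $i$. At a hollow step $L_{c-1,i}=-L_{c,i}$, so the contribution is zero. At a solid step $h_{c-1}^\pm=h_c^\pm\alpha_{|i|}^\vee(t_\sigma)$, so by (7) and $W$-invariance it is the corresponding term of (8).

Hence $\Sigma_\beta$ is the Deodhar seed of $\pi$.

## 5. The tori cover $X$ up to codimension two

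Let $\rho_a$ be the path $[a,a]\subset[a,a+1]\subset\dots\subset[a,a+m]$.

**Lemma 3.** *Every prime divisor $D\subset X$ meets one of the tori $T_{\rho_1},\dots,T_{\rho_m}$.*

*Proof.* Let $\tilde D\subset\tilde X$ be the preimage of $D$. Say that an interval $I$ *detects* $D$ if the image of $\tilde D$ in $C_I$ is not dense.

Suppose $I\subseteq[a,a+m]$, and let $\bar D$ be the closure of $\tilde D$ in $C_{[a,a+m]}$. It is a prime divisor by Lemma 1. Then $I$ detects $D$ if and only if $\bar D$ is a union of fibres of the projection to $C_I$. Indeed, if the closure of the image is proper, its preimage is a proper irreducible closed set containing $\bar D$, and so equals $\bar D$. The converse holds by dimension.

Assume that $D$ misses all the tori, and let $0\le a<m$. As $\tilde D$ is irreducible, there is an interval $[a+1,b]$ of $\rho_{a+1}$ at which no point of $\tilde D$ is generic. Points of $\tilde X$ are generic at all intervals of length $m$, so $b\le a+m$. Hence $[a+1,a+m]$ detects $D$.

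We show by induction that $[a,m]$ detects $D$ for $0\le a\le m$. This is clear for $a=0$. Suppose it holds for some $a<m$, and work in $C_{[a,a+m]}$. Membership in $\bar D$ does not depend on $(F_{m+1},\dots,F_{a+m})$, because $[a,m]$ detects $D$. It does not depend on $F_a$, because $[a+1,a+m]$ detects $D$. With $F_{a+1},\dots,F_m$ fixed, these two parts of the chain vary independently. So $[a+1,m]$ detects $D$.

Thus $[m,m]$ detects $D$. This is impossible, since $\tilde D$ is $G$-stable and $G$ is transitive on $C_{[m,m]}=G/U$. ∎

## 6. Adjacent paths

Two paths are *adjacent* if they differ in exactly one interval. Any two paths are joined by a sequence of adjacent paths. To see this, write $I_c=[a_c,a_c+c]$. If $a_0>0$, lower by one the last $a_c$ that equals $a_0$. This gives an adjacent path, and repeating it leads to $\rho_0$.

**Lemma 4.** *Let $\pi,\pi'$ be adjacent. Then $\omega_\pi=\omega_{\pi'}$, and one of the following holds.*

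**(A)** *$\Lambda_\pi=\Lambda_{\pi'}$, and the two paths have the same boundary divisors with the same multipliers.*

**(B)** *The boundary divisors and multipliers agree, except that one divisor $D$ of $\pi$ is replaced by a divisor $D'$ of $\pi'$ with the same multiplier $d$. There are functions $p,q$, a group $\Lambda_0$ on which $\operatorname{ord}_D$ and $\operatorname{ord}_{D'}$ vanish, and an element $y\in\Lambda_0$ such that*
$$\Lambda_\pi=\Lambda_0\times p^{\mathbb Z},\quad\Lambda_{\pi'}=\Lambda_0\times q^{\mathbb Z},\quad\operatorname{ord}_Dp=\operatorname{ord}_{D'}q=1,\quad pq\in(1+y)\Lambda_0 .$$
*Moreover, $\omega_\pi-d\cdot\operatorname{dlog}y\wedge\operatorname{dlog}p$ is a $\mathbb Q$-linear combination of forms $\operatorname{dlog}f\wedge\operatorname{dlog}g$ with $f,g\in\Lambda_0$.*

*Proof.* Let the paths differ at $I_c$. If $c=0$, then (A) holds and the forms agree, because the first step is always hollow.

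Let $c\geq1$ and put $I=I_{c-1}$. Let $L$ and $R$ be its left and right extensions, with letters $i$ and $j$, and put $K=L\cup R$. The statement is symmetric in the two paths: exchange $p$ with $q$ and invert $y$. So assume that $\pi$ contains $L$ and $\pi'$ contains $R$.

Write $w,n,h$ for $w_I,n_I,h_I$, and put $r=h^{\alpha_j}$ and $\kappa=h\,s_j(h)$. Then $\kappa^{\alpha_j}=1$ and $h^2=\kappa\,\alpha_j^\vee(r)$. By (7), for any nonzero functions $f,g$,
$$(\kappa\alpha_j^\vee(f)\mid\kappa\alpha_j^\vee(g))=d_j\operatorname{dlog}f\wedge\operatorname{dlog}g,\qquad(h\alpha_j^\vee(f)\mid\kappa)=0.\tag{9}$$

We work with chains generic at $I$. This suffices for comparing the divisors of the four steps between $I$ and $K$, since those divisors dominate $C_I$. Let $p$ and $q$ be the fibre coordinates of $I\subset L$ and $I\subset R$. The ends of $K$ have invariant $[\dot s_iu_i(p)\,n\,u_j(q)\dot s_j]$. For a chain that is also generic at $L$, (2) rewrites this as
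$$[n_L\,u\,u_j(q)\dot s_j],\qquad u=\begin{cases}n^{-1}u_i(p)\,n&\text{if }I\subset L\text{ is hollow},\\ n^{-1}u_{-i}(1/p)\,n&\text{if }I\subset L\text{ is solid.}\end{cases}\tag{10}$$
Here $u$ lies in the root subgroup of whichever of $\pm w^{-1}\alpha_i$ is positive. There is a mirror formula for $R$.

In Cases 1–3 we assume $c<m$, so that both paths contain $K$. If all four steps are solid, (8) gives
$$\omega_\pi-\omega_{\pi'}=(hh_K\mid h_Lh_R).\tag{11}$$

*Case 1: $w\alpha_j\ne\pm\alpha_i$.* The element $u$ lies in the unipotent radical of the minimal parabolic subgroup for $j$, which $\phi_j(SL_2)$ normalizes. So $u$ can be dropped from (10). Also $w_L\alpha_j$ and $w\alpha_j$ have the same sign. Hence the two right steps are either both hollow, or both solid with the same parameter and divisor. The same holds for the two left steps. This gives (A).

If one pair of steps is hollow, the contributions of the other pair agree by $W$-invariance. Otherwise $hh_K=h_Lh_R$, and (11) vanishes.

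*Case 2: $w\alpha_j=\alpha_i$.* The steps out of $I$ are hollow, with $h_L=h$ and $h_R=s_j(h)$. The steps into $K$ are solid. The divisor of each is the locus not generic at $K$, and $d_i=d_j$. This gives (A). Also $\omega_\pi-\omega_{\pi'}=(h_K\mid\kappa)$, which vanishes by (9) because $h_K$ has the form $h\alpha_j^\vee(t)$.

*Case 3: $w\alpha_j=-\alpha_i$.* All four steps are solid, and $d_i=d_j$. By (3), $u=u_j(-1/(rp))$. Define $y$ by
$$rpq=1+y .\tag{12}$$
By (10), the step $L\subset K$ has parameter $q-1/(rp)=y/(rp)$. The mirror computation shows that $R\subset K$ has parameter $y/(rq)$. So these two steps have the same divisor, $y=0$. Furthermore,
$$h_L=h\alpha_j^\vee(p),\qquad h_R=h\alpha_j^\vee(q),\qquad h_K=h\alpha_j^\vee(y/r).$$
Thus $hh_K=\kappa\alpha_j^\vee(y)$ and $h_Lh_R=\kappa\alpha_j^\vee(1+y)$. By (9), the difference (11) equals $d_j\operatorname{dlog}y\wedge\operatorname{dlog}(1+y)=0$.

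Let $\Lambda_0$ be generated by $y$ and the parameters of the solid steps common to both paths. It contains $r$ and all characters of $h_{I_e}$ for $e\ne c$. The formulas for the parameters give $\Lambda_\pi=\Lambda_0\times p^{\mathbb Z}$ and $\Lambda_{\pi'}=\Lambda_0\times q^{\mathbb Z}$.

A general chain with $p=0$ is generic at $I_0,\dots,I_{c-1}$ and has $q\ne0$ and $y=-1$. So it is generic at $R$ and $K$, and it can be continued generically along $\pi'$. Hence $p=0$ defines a boundary divisor $D$ of $\pi$ that meets $T_{\pi'}$. In particular, $\operatorname{ord}_D$ vanishes on $\Lambda_0$. In the same way, $q=0$ defines a boundary divisor $D'$ of $\pi'$ that meets $T_\pi$.

The terms of $\omega_\pi$ that involve $h_L$ add up to
$$(hh_K\mid h_L)=(hh_K\mid h)+d_j\operatorname{dlog}y\wedge\operatorname{dlog}p .$$
This proves (B).

*Case 4: $c=m$.* Every point of $\tilde X$ is generic at $L$ and $R$. So all boundary divisors come from steps common to both paths. If $w\neq w_0$, both last steps are hollow and there is nothing more to prove.

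If $w=w_0$, both last steps are solid, and $w\alpha_j=-\alpha_i$ because $j=i^*$. So the computation of the parameter $y/(rp)$ in Case 3 applies. On $\tilde X$ the ends of $K$ are never opposite, by Lemma 1. Therefore $y=0$, that is, $rpq=1$. Hence $\Lambda_\pi=\Lambda_{\pi'}$, and (A) holds. Finally, $\omega_\pi-\omega_{\pi'}=(h\mid h_Lh_R)=(h\mid\kappa)=0$ by (9). ∎

For $G=SL_2$, flags are nonzero vectors and $h_I=\alpha^\vee(\Delta_I)$, where $\Delta_I$ is the determinant of the two end vectors. Relation (12) is then the frieze rule $\Delta_L\Delta_R=1+\Delta_I\Delta_K$.

We now write $\omega$ for the common value of the $\omega_\pi$. Let $\Omega$ be the wedge product of the logarithmic differentials of a basis of $\Lambda_\pi$. Up to sign, $\Omega$ is also independent of $\pi$: in case (B), $pq$ is a rational function of elements of $\Lambda_0$. On every $T_\pi$, the form $\omega$ is regular and $\Omega$ is a nowhere vanishing volume form. So Lemma 3 gives:

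> **(∗)** At the general point of every prime divisor of $X$, the form $\omega$ is regular, and $\Omega$ is regular and nonzero.

## 7. A change of torus is a mutation

**Lemma 5.** *The columns of the exchange matrix of a $\pi$-seed are linearly independent.*

*Proof.* Regard $\omega$ as an alternating form on $\operatorname{Hom}(\Lambda_\pi,\mathbb Q)$. Column $k$ lists the coordinates of $\omega(\,\cdot\,,\operatorname{ord}_{D_k})/d_k$, and the functionals $\operatorname{ord}_{D_k}$ are independent. So we must show that $\omega(\,\cdot\,,v)\ne0$ for each nonzero $v$ in their span.

Let $\theta_c\in W$ be the product, in order, of the simple reflections of the hollow right steps among the first $c$ steps. Put $\hat h_c=\theta_c(h_{I_c})$. A hollow step does not change $\hat h_c$. A solid step $\sigma$ multiplies it by $\xi_\sigma(t_\sigma)$ for some coroot $\xi_\sigma$.

Write $\tau\prec\sigma$ if the arrow added by $\tau$ lies to the left of the arrow added by $\sigma$. A right step lies to the right of all earlier steps, and a left step to the left of them. So (8) becomes
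$$\omega=\tfrac12\sum_{\tau\prec\sigma}(\xi_\sigma,\xi_\tau)\operatorname{dlog}t_\sigma\wedge\operatorname{dlog}t_\tau .$$

The map $\hat h_m=\prod_\sigma\xi_\sigma(t_\sigma)$ is regular on all of $X$, so its characters are units. Therefore $\sum_\sigma v(t_\sigma)\xi_\sigma=0$. Let $\sigma$ be the $\prec$-largest step with $v(t_\sigma)\ne0$. The coefficient of $\operatorname{dlog}t_\sigma$ in $\omega(\,\cdot\,,v)$ is
$$\tfrac12\Big(\xi_\sigma,\sum_{\tau\prec\sigma}v(t_\tau)\xi_\tau\Big)=-\tfrac12\,v(t_\sigma)\,(\xi_\sigma,\xi_\sigma),$$
which is not zero. ∎

**Lemma 6.** *Let $k\neq e$ be mutable indices of a $\pi$-seed, and suppose that column $k$ is integral. Then $\operatorname{ord}_{D_e}(M_k^++M_k^-)=0$.*

*Proof.* We work near a general point of $D_e$. There $x_e$ is a local equation of $D_e$, and the other $x_l$ are units. If $b_{ek}\ne0$, exactly one of the two monomials vanishes on $D_e$, and we are done.

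Suppose that $b_{ek}=0$ and that the sum vanishes on $D_e$. Then $y=M_k^+/M_k^-$ has the form $-1+x_eg_1$ with $g_1$ regular.

Choose an integer $N>0$ such that $f=\prod_lx_l^{Nb_{le}}$ has integer exponents. Then $f$ does not involve $x_e$, and
$$\omega=\frac{d_e}{N}\operatorname{dlog}f\wedge\frac{dx_e}{x_e}+(\text{a regular form}).$$
By (∗), $df\wedge dx_e$ vanishes along $D_e$. So $f$ is constant on $D_e$, say $f=f_0+x_eg_2$ with $f_0\in\mathbb C$ and $g_2$ regular. It follows that
$$\operatorname{dlog}x_e\wedge dy\wedge df=x_e\,dx_e\wedge dg_1\wedge dg_2$$
vanishes along $D_e$.

By Lemma 5, the monomials $y$ and $f$ are multiplicatively independent. Neither involves $x_e$. So we can complete $x_e,y,f$ to a basis of $\Lambda_\pi\otimes\mathbb Q$ by some of the $x_l$ with $l\ne e$. The wedge product of the logarithmic differentials of this basis is a nonzero constant multiple of $\Omega$, and it vanishes along $D_e$. This contradicts (∗). ∎

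**Proposition 7.** *Let $\pi,\pi'$ be adjacent, and let $\Sigma$ be a $\pi$-seed. In case (A), $\Sigma$ is a $\pi'$-seed. In case (B), let $D=D_k$. Then column $k$ is integral, and $\mu_k\Sigma$ is a $\pi'$-seed, with $D_k$ replaced by $D'$ and the other divisors unchanged.*

*Proof.* Case (A) is immediate. In case (B), $\Lambda_0$ is the kernel of $\operatorname{ord}_D$ on $\Lambda_\pi$. So the $x_l$ with $l\ne k$ form a basis of $\Lambda_0$, and $x_k\in p\Lambda_0$. By Lemma 4,
$$\omega=d_k\operatorname{dlog}y\wedge\operatorname{dlog}x_k+\omega_0,$$
where $\omega_0$ does not involve $x_k$. Hence column $k$ is the exponent vector of $y\in\Lambda_0$. It is integral, and $y=M_k^+/M_k^-$. Therefore
$$x_k'=M_k^-(1+y)/x_k\in q\Lambda_0 .$$

So the mutated variables form a basis of $\Lambda_{\pi'}$, and they have the required orders along $D'$. They have the required orders along each $D_e$ with $e\ne k$, because $\operatorname{ord}_{D_e}x_k'=0$ by Lemma 6.

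Finally, substituting $x_k=M_k^-(1+y)/x_k'$ gives
$$\omega=-d_k\operatorname{dlog}y\wedge\operatorname{dlog}x_k'+d_k\operatorname{dlog}M_k^+\wedge\operatorname{dlog}M_k^-+\omega_0 .$$
The first term shows that row $k$ and column $k$ change sign. Since $d_kb_{ek}=-d_eb_{ke}$, the second term changes the other entries exactly as in (1). ∎

## 8. Proof of the theorem

The seed $\Sigma_\beta$ is a $\pi$-seed for some path $\pi$. By Proposition 7 and the connectedness of the set of paths, a sequence of mutations at integral columns turns $\Sigma_\beta$ into a $\pi'$-seed, for any given path $\pi'$.

*The exchange matrix.* It has full rank by Lemma 5. Let $e$ be a mutable index. By Lemma 3, $D_e$ is not a boundary divisor of some path $\pi'$. So the index $e$ is mutated on the way from $\pi$ to $\pi'$, and its column is integral just before this first happens. By (1), if column $e$ is integral after a mutation at an integral column $k\ne e$, then it was integral before. Hence column $e$ of $\Sigma_\beta$ is integral.

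*The inclusion $\mathcal U(\Sigma_\beta)\subseteq\mathbb C[X]$.* The Laurent polynomial ring of a $\pi'$-seed is $\mathbb C[T_{\pi'}]$. So an element of $\mathcal U(\Sigma_\beta)$ is regular on every $T_{\pi'}$. By Lemma 3, it has no pole along any divisor of the smooth variety $X$. It is therefore regular on $X$.

*The inclusion $\mathbb C[X]\subseteq\mathcal A(\Sigma_\beta)$.* It suffices to treat the generators $z_{a+1}$ for $0\le a<m$. If $w_{[a+1,a+m]}\neq w_0$, then $z_{a+1}=0$ by (6).

Otherwise, choose a path $\pi'$ that contains $[a+1,a+m]$, and mutate $\Sigma_\beta$ to a $\pi'$-seed. By (6), $z_{a+1}$ has no zero on the torus $T_{\pi'}$. So it is a scalar multiple of a Laurent monomial in the variables of this seed. The exponent of each mutable variable $x_k$ is $\operatorname{ord}_{D_k}z_{a+1}\ge0$. Hence $z_{a+1}\in\mathcal A(\Sigma_\beta)$.

Together with the Laurent phenomenon, these inclusions give
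$$\mathbb C[X]\subseteq\mathcal A(\Sigma_\beta)\subseteq\mathcal U(\Sigma_\beta)\subseteq\mathbb C[X].$$
Since $X=R_\beta$, the theorem follows. ∎
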